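\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of convergence for the $\sigma_k$-flow]
{A short proof of round-point convergence for the
$\sigma_k$-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo, Wei, Zhang and Zhou recently showed that, for $2\leq k\leq n-1$,
the $\sigma_k$-curvature flow shrinks every closed strictly convex
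hypersurface of $\mathbb R^{n+1}$ to a round point. We give a shorter
proof, with the same exponential rate. It rests on one differential
inequality for $\sigma_k^{n-k+1}/K$, where $K$ is the Gauss curvature,
which we obtain by completing squares. Integrating this inequality
shows that $\int(\sigma_k^n/K)^{1/(k-1)}d\mu$ is nonincreasing, and
gives Hausdorff convergence to a sphere with no prior bound on the
inradius or the speed. At a maximum point, the same inequality gives
convergence of the principal curvatures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many curvature flows are expected to make a closed convex hypersurface
round as they shrink it. The model result is Huisken's theorem on mean
curvature flow~\cite{Huisken}. Chow~\cite{Chow} treated the $n$th root
of the Gauss curvature $K$, and Andrews~\cite{Andrews94,Andrews07}
treated wide classes of speeds of degree one, among them
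$\sigma_k^{1/k}$. These proofs depend on pointwise pinching estimates.

For the Gauss curvature flow, contraction to a point is due to
Tso~\cite{Tso}, and roundness in dimension two to
Andrews~\cite{Andrews99}. In higher dimensions, entropy estimates of
Guan--Ni~\cite{GN} and Andrews--Guan--Ni~\cite{AGN} produce a
self-similar limit, which Brendle--Choi--Daskalopoulos~\cite{BCD}
showed to be a sphere.

Other speeds of degree greater than one were studied for pinched
initial data by Schulze~\cite{Schulze},
Alessandroni--Sinestrari~\cite{AS} and Andrews--McCoy~\cite{AM}, and
for axially symmetric data by Li--Wang--Wu~\cite{LWW}. For the speed
$\sigma_k$ and general strictly convex data,
Guan--Huang--Liu~\cite{GHL} proved contraction to a point, while
Gao--Li--Ma~\cite{GLM} showed that spheres are the only closed strictly
convex shrinkers. Roundness of the final point for $2\leq k\leq n-1$
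was settled by Luo--Wei--Zhang--Zhou~\cite{LWZZ}, using an entropy
built from the speed and the mean principal radius. Theirs is the only
earlier proof that we know.

Here we reprove their theorem with an entropy built from the speed and
the Gauss curvature. Its monotonicity is easier to establish, and we
pass from monotonicity to convergence in fewer steps.

\subsection{Main result}

Write $E_j=\binom nj^{-1}\sigma_j$ for the normalized elementary
symmetric functions of the principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_n)$. Strict convexity means that every
$\kappa_i$ is positive. With $\nu$ the outer unit normal, the flow of
the hypersurfaces $M_t=X(M,t)$ is
\begin{equation}\label{eq:flow}
 \partial_tX=-F\nu,\qquad F=E_k(\kappa).
\end{equation}
We denote by $h(\cdot,t)$ the support function of the body $\Omega_t$
bounded by $M_t$, and by $\fint$ the average over $\Sn$ with respect to
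the round measure $d\sigma$.

\begin{theorem}[Luo--Wei--Zhang--Zhou~\cite{LWZZ}]\label{thm:main}
Let $2\leq k\leq n-1$, and let $M_0$ be a smooth, closed, connected,
embedded, strictly convex hypersurface of $\mathbb R^{n+1}$. There is a
unique maximal smooth strictly convex solution of \eqref{eq:flow}
starting from $M_0$, and it shrinks to a point $x_*$ at a finite time
$T$. Put
\[
 b(t)=\fint h(\cdot,t),\qquad
 \tau(t)=\int_0^tb(s)^{-(k+1)}\,ds,
\]
and let $u(\cdot,\tau)$ be the support function of $(M_t-x_*)/b(t)$,
so that $\fint u=1$. Then $\tau\to\infty$ as $t\to T$. For each integer
$j\geq0$ and each $0<\lambda<\mu_*:=k-1+2k/n$,
\begin{equation}\label{eq:main-rate}
 \|u(\cdot,\tau)-1\|_{C^j(\Sn)}\leq C(M_0,n,k,j,\lambda)\,
 e^{-\lambda\tau}.
\end{equation}
Furthermore, uniformly on $M_t$ and for $1\leq i\leq n$,
\begin{equation}\label{eq:main-curv}
 \bigl((k+1)(T-t)\bigr)^{1/(k+1)}\kappa_i\longrightarrow1
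 \qquad\text{as }t\to T.
\end{equation}
Hence every $\kappa_i$ lies between two positive constant multiples of
$(T-t)^{-1/(k+1)}$, and the mean curvature and the speed obey the
Type~I bounds $H\leq C(T-t)^{-1/(k+1)}$ and
$E_k\leq C(T-t)^{-k/(k+1)}$.
\end{theorem}

This is Theorem~1.1 of \cite{LWZZ} together with the rate found in
Section~5 of that paper. We use no result of \cite{LWZZ}. Besides
standard formulas and inequalities, we quote three published results,
all of which are also used there: contraction to a point, the Harnack
inequality, and interior parabolic regularity. They are stated in
Section~\ref{subsec:quoted}.

\subsection{Discussion of the proof}

Let $\rho=\sum_i\kappa_i^{-1}$. The entropy of \cite{LWZZ} is the
integral of $(F\rho/n)^{(n-k)/(k-1)}$ against $F\,d\mu$. We replace
this integrand by
\begin{equation}\label{eq:w}
 w=\left(\frac{F^{m}}{K}\right)^{1/(k-1)},\qquad m=n-k+1,
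\end{equation}
which is homogeneous of degree $n-k$ in $\kappa$.

\medskip
\noindent\emph{One differential inequality.}
The gradient terms in the evolution of $\log K$ form a sum of squares
for each principal minor in $\sigma_k$ separately. Completing these
squares gives the inequality \eqref{eq:key} for $\log w$, for all $k$
at once. The corresponding step in \cite{LWZZ} treats $k=n-1$ first,
and then compares second variations on blocks of size $k+1$.

\medskip
\noindent\emph{Hausdorff convergence.}
When \eqref{eq:key} is integrated, its zero-order terms cancel, and we
find that $\cE=|\Sn|^{-1}\int wF\,d\mu$ is nonincreasing. An exact
identity for $\fint F\rho$ and the Cauchy--Schwarz inequality then give
\[
 \fint|u-1|\leq C(n,k)
 \Bigl(\cE(M_t)-\lim_{s\to T}\cE(M_s)\Bigr)^{1/2}.
\]
This avoids three estimates which precede Hausdorff convergence in
\cite{LWZZ}: those for the inradius, for the speed, and for $F\rho$.

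\medskip
\noindent\emph{Smooth convergence.}
The Harnack inequality traps the speed between two difference quotients
of $h$, so the rescaled speed tends to one. No test function is needed
for a lower speed bound. The maximum principle, applied to
\eqref{eq:key}, now gives \eqref{eq:main-curv}. The rate comes from the
spectral gap at the sphere, and the estimate displayed above takes care
of the translation modes.

\medskip
The general plan is due to \cite{LWZZ}: integrate a curvature function
against $F\,d\mu$ in a scale-invariant way, use the Codazzi equation to
make the dissipation control the gradient of the speed, and recover the
support function by integrating the speed up to the final time.
Comparing $K$ with a power of another curvature function is also an
old idea; the quotient $K/H^n$ is used in \cite{Chow,Schulze,CRS}.
Deducing speed bounds from displacement bounds by the Harnack
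inequality goes back to Hamilton~\cite{Hamilton}; see also \cite{AMZ}.
To our knowledge, the inequality \eqref{eq:key} and the monotonicity of
$\cE$ are new.

After the preliminaries in Section~\ref{sec:prelim}, the three steps
above are carried out in Sections~\ref{sec:codazzi},
\ref{sec:entropy} and~\ref{sec:convergence}.

\subsection{AI declaration}
The proofs and the text of this paper were produced by an AI model,
Anthropic's Claude.

\section{Preliminaries}\label{sec:prelim}

We assume $2\leq k\leq n-1$ from now on.

\subsection{Elementary symmetric functions}

For a vector with positive entries, Newton's inequalities say that
$E_j/E_{j-1}$ is nonincreasing in $j$, where $E_0=1$. Maclaurin's
inequalities say that $E_j^{1/j}$ is nonincreasing in $j$. We need the
case of near equality.

\begin{lemma}\label{lem:newton}
If a sequence of vectors $y\in(0,\infty)^n$ satisfies $E_k(y)\to1$ and
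$\liminf E_{k+1}(y)\geq1$, then $y\to(1,\dots,1)$.
\end{lemma}

\begin{proof}
The $k$ quotients $E_j/E_{j-1}$, $1\leq j\leq k$, are all at least
$E_{k+1}/E_k\geq1-o(1)$, and their product $E_k$ tends to one. So each
of them tends to one. As $k\geq2$, we get $E_1\to1$ and $E_2\to1$, and
therefore
\[
 \frac1n\sum_i(y_i-1)^2=nE_1^2-(n-1)E_2-2E_1+1\longrightarrow0.
 \qedhere
\]
\end{proof}

\subsection{Evolution equations}

Let $W$, $\nabla$ and $d\mu$ be the shape operator, connection and area
measure of $M_t$. Put $r_i=\kappa_i^{-1}$ and $\rho=\sum_ir_i$. Dots
denote derivatives of $F$ with respect to $W$, and
\[
 \cL=\dot F^{ij}\nabla_i\nabla_j,\qquad
 \langle\nabla\phi,\nabla\psi\rangle_F
 =\dot F^{ij}\nabla_i\phi\nabla_j\psi.
\]
The tensor $\dot F$ is positive definite and divergence
free~\cite{Reilly}, so
\begin{equation}\label{eq:parts}
 \int_M\phi\,\cL\psi\,d\mu
 =-\int_M\langle\nabla\phi,\nabla\psi\rangle_F\,d\mu.
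\end{equation}
The identity $\sum_i\kappa_i^2\,\partial\sigma_k/\partial\kappa_i
=\sigma_1\sigma_k-(k+1)\sigma_{k+1}$ gives
\begin{equation}\label{eq:Lambda}
 \Lambda:=\dot F^{ij}(W^2)_{ij}=FH-(n-k)E_{k+1}.
\end{equation}
In the parametrization \eqref{eq:flow} we have the standard equations
\cite[Lemma~9]{AMZ}
\begin{equation}\label{eq:standard}
\begin{gathered}
 \partial_t\,d\mu=-FH\,d\mu,\qquad
 (\partial_t-\cL)F=\Lambda F,\\
 (\partial_t-\cL)W^i_j=\ddot F(\nabla^iW,\nabla_jW)
 +\Lambda W^i_j-(k-1)F(W^2)^i_j.
\end{gathered}
\end{equation}
In an orthonormal principal frame at a point,
\[
 \partial_t\log K=\sum_ir_i\,\partial_tW^i_i,\qquad
 \nabla_j\nabla_j\log K=\sum_ir_i\nabla_j\nabla_jW_{ii}
 -\sum_{i,l}r_ir_l(\nabla_jW_{il})^2.
\]
It follows that
\begin{equation}\label{eq:logs}
\begin{aligned}
 (\partial_t-\cL)\log F&=|\nabla\log F|_F^2+\Lambda,\\
 (\partial_t-\cL)\log K&=\cQ+n\Lambda-(k-1)FH,
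\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:Q}
 \cQ=\sum_ir_i\ddot F(\nabla_iW,\nabla_iW)
 +\sum_{i,j,l}\dot F^{jj}r_ir_l(\nabla_jW_{il})^2.
\end{equation}

We also regard functions on $M_t$ as functions of the normal
$z\in\Sn$, and write $\bar\nabla$, $\bar\Delta$ for the round
connection and Laplacian. The point with normal $z$ is
$hz+\bar\nabla h$, and the differential of this map is
$B=\bar\nabla^2h+h\,\Id=W^{-1}$. Thus
\begin{equation}\label{eq:gauss}
 d\sigma=K\,d\mu,\qquad \rho=(\bar\Delta+n)h,\qquad
 |\bar\nabla F|^2=\sum_ir_i^2(\nabla_iF)^2.
\end{equation}
Time derivatives of support functions are taken at fixed $z$, and the
flow becomes
\begin{equation}\label{eq:support}
 \partial_th=-F=-E_k(B^{-1}).
\end{equation}

\subsection{Extinction, the Harnack estimate and regularity}
\label{subsec:quoted}

The first quoted result is due to Guan--Huang--Liu
\cite[Theorem~1.1 and Remark~5.1(2)]{GHL}. It makes no assertion about
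the limiting shape.

\begin{proposition}\label{prop:extinction}
For $M_0$ as in Theorem~\ref{thm:main}, the maximal smooth strictly
convex solution of \eqref{eq:flow} exists and is unique. Its interval
of existence $[0,T)$ is finite, and $M_t$ converges to a point $x_*$ as
$t\to T$.
\end{proposition}

The second is Andrews' Harnack inequality
\cite[Theorem~5.6]{AndrewsHarnack}; see also \cite[Theorem~13]{AMZ}.

\begin{lemma}\label{lem:harnack}
For this solution and each $z\in\Sn$, the function
$t^{k/(k+1)}F(z,t)$ is nondecreasing on $(0,T)$.
\end{lemma}

The third is Krylov's $C^{2,\alpha}$ estimate~\cite{Krylov}, combined
with Schauder theory~\cite[Chapter~IV]{Lieberman}. These apply because
$-E_k(B^{-1})$ is a concave function of $B>0$ with positive definite
derivative \cite[Section~2]{AMZ}.

\begin{lemma}\label{lem:regularity}
If $h$ is a smooth solution of \eqref{eq:support} on $\Sn\times[-1,0]$
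with $\frac12\leq h\leq2$ and $\frac12\Id\leq B\leq2\,\Id$, then
$\|h(\cdot,0)\|_{C^j(\Sn)}\leq C(n,k,j)$ for all $j\geq0$.
\end{lemma}

We place the origin at $x_*$. This leaves $b$ unchanged and gives
\begin{equation}\label{eq:h-integral}
 u=\frac hb,\qquad h(z,t)=\int_t^TF(z,s)\,ds>0.
\end{equation}
The sphere which vanishes at time $T$ has radius
\[
 \ell(t)=\bigl((k+1)(T-t)\bigr)^{1/(k+1)},\qquad \ell'=-\ell^{-k}.
\]
Since $M_t$ lies between the spheres of radii $\min h$ and $\max h$
about the origin, the comparison principle yields
\begin{equation}\label{eq:comparison}
 \min h(\cdot,t)\leq\ell(t)\leq\max h(\cdot,t).
\end{equation}

\section{A Codazzi inequality for the Gauss curvature}
\label{sec:codazzi}

We bound the gradient term $\cQ$ from below. Recall that $m=n-k+1$.

\begin{proposition}\label{prop:codazzi}
At every point of a strictly convex hypersurface,
\begin{equation}\label{eq:codazzi}
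 \cQ\geq2\langle\nabla\log F,\nabla\log K\rangle_F
 -m|\nabla\log F|_F^2+\frac34\,\frac{|\bar\nabla F|^2}{F\rho}.
\end{equation}
\end{proposition}

\begin{proof}
We work in an orthonormal principal frame and display all sums. The
array
\[
 a_{ijl}=\sqrt{r_ir_jr_l}\;\nabla_iW_{jl}
\]
is fully symmetric by the Codazzi equation. Let $I$ range over the
$k$-element subsets of $\{1,\dots,n\}$, and put
\[
 p_I=\frac1{\sigma_k}\prod_{j\in I}\kappa_j,\qquad
 \theta_i=\sum_{I\ni i}p_I.
\]
The weights $p_I$ are positive and add up to one.

\medskip
\noindent\emph{Step 1. A sum of squares.}
The function $\sigma_k(W)$ is the sum of the principal $k\times k$
minors of $W$. Differentiating each minor gives, for symmetric $V$,
\[
 \dot F^{ij}=F\theta_ir_i\delta_{ij},\qquad
 \ddot F(V,V)=F\sum_Ip_I\biggl[
 \Bigl(\sum_{j\in I}r_jV_{jj}\Bigr)^2
 -\sum_{j,l\in I}r_jr_lV_{jl}^2\biggr].
\]
The second sum in \eqref{eq:Q} is therefore
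$F\sum_Ip_I\sum_{j\in I}\sum_{i,l}a_{ijl}^2$. Its terms with $l\in I$
cancel the negative terms of the first sum, and we are left with
\[
 \frac{\cQ}F=\sum_Ip_I\biggl[
 \sum_i\Bigl(\sum_{j\in I}a_{ijj}\Bigr)^2
 +\sum_{j\in I,\ l\notin I}\ \sum_ia_{ijl}^2\biggr].
\]
In the last sum keep only $i=j$ and $i=l$. What remains is the sum of
$a_{ijj}^2$ over the ordered pairs $(i,j)$ with exactly one member in
$I$. Hence $\cQ\geq F\sum_i\cQ_i$, where, writing $x_j=a_{ijj}$ and
$x_I=\sum_{j\in I}x_j$ for a fixed $i$,
\[
 \cQ_i=\sum_{I\ni i}p_I\Bigl(x_I^2+\sum_{j\notin I}x_j^2\Bigr)
 +\sum_{I\not\ni i}p_I\Bigl(x_I^2+\sum_{j\in I}x_j^2\Bigr).
\]
For the same $i$, set
\[
 f=\sqrt{r_i}\,\nabla_i\log F=\sum_Ip_Ix_I,\qquad
 g=\sqrt{r_i}\,\nabla_i\log K=\sum_jx_j.
\]
By \eqref{eq:gauss} and the formula for $\dot F$, it suffices to prove
\begin{equation}\label{eq:one-direction}
 D:=\cQ_i-\theta_i(2fg-mf^2)\geq\frac34\,\frac{r_i}\rho f^2,
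\end{equation}
and then to multiply by $F$ and sum over $i$.

\medskip
\noindent\emph{Step 2. Completing the squares.}
For every $I$, the sum $g=x_I+\sum_{j\notin I}x_j$ has exactly $m$
terms. Consequently
\[
 x_I^2+\sum_{j\notin I}x_j^2-2fg+mf^2
 =(x_I-f)^2+\sum_{j\notin I}(x_j-f)^2.
\]
We use this identity for each $I\ni i$. For $j\neq i$, let
$c_j=\sigma_{k-1}(\kappa|i,j)/\sigma_k$, where $\kappa|i,j$ omits the
entries $\kappa_i$ and $\kappa_j$. The sets containing $i$ but not $j$
have total weight $\kappa_ic_j$, and those containing $j$ but not $i$
have total weight $\kappa_jc_j$. Thus
\begin{equation}\label{eq:D}
 D=\biggl[\sum_{I\ni i}p_I(x_I-f)^2+\sum_{I\not\ni i}p_Ix_I^2\biggr]
 +\sum_{j\neq i}c_j\bigl(\kappa_i(x_j-f)^2+\kappa_jx_j^2\bigr).
\end{equation}
The square bracket is the weighted mean square of numbers whose
weighted mean is $(1-\theta_i)f$, so it is at least
$(1-\theta_i)^2f^2$. For the last sum, the Cauchy--Schwarz inequality
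gives
\[
 \kappa_i(x_j-f)^2+\kappa_jx_j^2\geq\frac{f^2}{r_i+r_j}
 \geq\frac{f^2}\rho.
\]
Each $I\ni i$ omits $n-k$ indices, so
$\sum_{j\neq i}\kappa_ic_j=(n-k)\theta_i\geq\theta_i$. Since
$r_i\leq\rho$, we conclude that
\[
 D\geq\bigl((1-\theta_i)^2+\theta_i\bigr)\frac{r_i}\rho f^2
 \geq\frac34\,\frac{r_i}\rho f^2.
\]
This is \eqref{eq:one-direction}.
\end{proof}

The bound for the square bracket in \eqref{eq:D} is a variant of the
well-known convexity of $\log\sigma_k$ in the variables
$\log\kappa_j$, which is used for instance in \cite{GLM}.

\begin{corollary}\label{cor:key}
Let $\gamma=3/(4(k-1))$. Along \eqref{eq:flow}, the function $w$ in
\eqref{eq:w} satisfies
\begin{equation}\label{eq:key}
 (\partial_t-\cL)\log w\leq
 2\langle\nabla\log F,\nabla\log w\rangle_F+(n-k)E_{k+1}
 -\gamma\frac{|\bar\nabla F|^2}{F\rho}.
\end{equation}
\end{corollary}

\begin{proof}
We have $(k-1)\log w=m\log F-\log K$ and $n-m=k-1$. By
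\eqref{eq:logs},
\[
 (k-1)(\partial_t-\cL)\log w
 =m|\nabla\log F|_F^2-\cQ+(k-1)(FH-\Lambda).
\]
Now insert \eqref{eq:codazzi} and \eqref{eq:Lambda}.
\end{proof}

\section{A monotone entropy and Hausdorff convergence}
\label{sec:entropy}

Define the scale-invariant quantity
\begin{equation}\label{eq:entropy}
 \cE(M)=\frac1{|\Sn|}\int_MwF\,d\mu=\fint Z,\qquad
 Z=\frac{wF}K=\left(\frac{F^n}{K^k}\right)^{1/(k-1)}.
\end{equation}
Maclaurin's inequality gives $Z\geq1$, and so $\cE\geq1$.

\subsection{Monotonicity of the entropy}

\begin{proposition}\label{prop:monotone}
Along \eqref{eq:flow},
\begin{equation}\label{eq:monotone}
 \frac d{dt}\cE(M_t)\leq-\gamma\fint\frac{|\bar\nabla F|^2}{F\rho}.
\end{equation}
In particular, $\cE_*=\lim_{t\to T}\cE(M_t)$ exists and $\cE_*\geq1$.
\end{proposition}

\begin{proof}
Equations \eqref{eq:Lambda} and \eqref{eq:standard} give
\[
 \partial_t(F\,d\mu)=\bigl(\cL F-(n-k)E_{k+1}F\bigr)\,d\mu.
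\]
The term in $E_{k+1}$ cancels the one in \eqref{eq:key}. Using
$wF\,d\mu=Z\,d\sigma$, we obtain
\[
 \frac d{dt}\int_MwF\,d\mu\leq
 \int_M\bigl(wF\,\cL\log w+2\langle\nabla F,\nabla w\rangle_F
 +w\,\cL F\bigr)\,d\mu
 -\gamma\int_{\Sn}Z\,\frac{|\bar\nabla F|^2}{F\rho}\,d\sigma.
\]
By \eqref{eq:parts}, the first integral on the right equals
$-\int_MFw^{-1}|\nabla w|_F^2\,d\mu\leq0$. In the second we use
$Z\geq1$.
\end{proof}

\subsection{Convergence of the support function}

The weight $F\rho$ in \eqref{eq:monotone} need not be estimated
pointwise, because its average is an exact time derivative.

\begin{proposition}\label{prop:hausdorff}
For $0\leq t<T$,
\begin{equation}\label{eq:L1}
 \fint|u-1|\leq C(n,k)\bigl(\cE(M_t)-\cE_*\bigr)^{1/2}.
\end{equation}
As $t\to T$, the functions $u$ and $h/\ell$ tend to one uniformly, and
$\tau\to\infty$.
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n$ and $k$. If $x\in\Omega_t$, then
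$h(z,t)\geq\max\{0,\langle x,z\rangle\}$, and averaging in $z$ gives
$|x|\leq Cb$. Taking $x=hz+\bar\nabla h$, we find
\begin{equation}\label{eq:lipschitz}
 h+|\bar\nabla h|\leq Cb.
\end{equation}
Since $\rho=(\bar\Delta+n)h$ and $\bar\Delta+n$ is self-adjoint,
\[
 \fint\rho=nb,\qquad \frac d{dt}\fint h\rho=-2\fint F\rho.
\]
As $h\rho>0$ at all times, it follows that
\begin{equation}\label{eq:weight}
 \int_t^T\!\fint F\rho\,ds\leq\frac12\fint(h\rho)(\cdot,t)
 \leq Cb(t)^2.
\end{equation}
We now use, in turn, \eqref{eq:h-integral}, the $L^1$ Poincar\'e
inequality on $\Sn$, and the Cauchy--Schwarz inequality:
\begin{align*}
 \fint|h(\cdot,t)-b(t)|
 &\leq\int_t^T\!\fint\Bigl|F-\fint F\Bigr|\,ds
 \leq C\int_t^T\!\fint|\bar\nabla F|\,ds\\
 &\leq C\biggl(\int_t^T\!\fint\frac{|\bar\nabla F|^2}{F\rho}\,ds
 \biggr)^{1/2}
 \biggl(\int_t^T\!\fint F\rho\,ds\biggr)^{1/2}.
\end{align*}
By \eqref{eq:monotone} and \eqref{eq:weight}, this proves
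\eqref{eq:L1}.

Thus $u\to1$ in $L^1$. The functions $u$ are uniformly Lipschitz by
\eqref{eq:lipschitz}, so the convergence is uniform. Dividing
\eqref{eq:comparison} by $b$ shows that $\ell/b\to1$. Hence
$h/\ell\to1$ uniformly, and $\tau\to\infty$ because
$\int_0^T\ell^{-(k+1)}\,dt=\infty$.
\end{proof}

\section{Smooth convergence to the sphere}\label{sec:convergence}

We pass from the support function to the speed, and from the speed to
the principal curvatures.

\begin{lemma}\label{lem:speed}
As $t\to T$, we have $\ell^kF\to1$ uniformly.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$. For $t$ near $T$, define $t_-<t<t_+$ by
$\ell(t_\pm)=(1\mp\varepsilon)\ell(t)$. Both $t_-$ and $t_+$ tend to
$T>0$, so Lemma~\ref{lem:harnack} and $\partial_th=-F$ give, uniformly
in $z$,
\[
 (1-o(1))\frac{h(z,t_-)-h(z,t)}{t-t_-}\leq F(z,t)
 \leq(1+o(1))\frac{h(z,t)-h(z,t_+)}{t_+-t}.
\]
By Proposition~\ref{prop:hausdorff}, both numerators are
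$(\varepsilon+o(1))\ell(t)$. From $\ell'=-\ell^{-k}$ we get
\[
 t-t_-\leq\varepsilon(1+\varepsilon)^k\ell(t)^{k+1},\qquad
 t_+-t\geq\varepsilon(1-\varepsilon)^k\ell(t)^{k+1}.
\]
Therefore
$(1+\varepsilon)^{-k}-o(1)\leq\ell^kF\leq(1-\varepsilon)^{-k}+o(1)$,
and $\varepsilon$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem:curvature}
As $t\to T$, we have $\ell\kappa_i\to1$ uniformly for each $i$.
\end{lemma}

\begin{proof}
Put
\[
 \hat\kappa=\ell\kappa,\qquad
 \hat w=\ell^{n-k}w
 =\left(\frac{E_k(\hat\kappa)^m}{E_n(\hat\kappa)}\right)^{1/(k-1)},
 \qquad P(t)=\max_M\log\hat w(\cdot,t).
\]
Lemma~\ref{lem:speed} says that $E_k(\hat\kappa)\to1$ uniformly. The
function $P$ is locally Lipschitz. At a maximum point of $w$ we have
$\nabla\log w=0$ and $\cL\log w\leq0$. Hence \eqref{eq:key} gives, for
almost every $t$,
\begin{equation}\label{eq:P}
 P'(t)\leq(n-k)\ell^{-(k+1)}\bigl(E_{k+1}(\hat\kappa)-1\bigr),
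\end{equation}
with $\hat\kappa$ evaluated at such a point.

Given $\varepsilon>0$, there are $\delta>0$ and $t_0<T$ such that
\[
 E_{k+1}(\hat\kappa)\leq1-\delta
 \quad\text{wherever }t\geq t_0\text{ and }\log\hat w\geq\varepsilon.
\]
Otherwise we could find a sequence of points, at times tending to $T$,
with $\log\hat w\geq\varepsilon$ and
$\liminf E_{k+1}(\hat\kappa)\geq1$. Lemma~\ref{lem:newton} would give
$\hat\kappa\to(1,\dots,1)$ and so $\hat w\to1$, a contradiction.

By \eqref{eq:P}, we have $P'\leq-\delta\ell^{-(k+1)}$ at almost every
$t\geq t_0$ with $P(t)\geq\varepsilon$. Since $\ell^{-(k+1)}$ is not
integrable up to $T$, the function $P$ falls below $\varepsilon$ before
time $T$, and it cannot exceed $\varepsilon$ afterwards. Thus
$\limsup_{t\to T}P\leq0$, which means that
$E_n(\hat\kappa)\geq1-o(1)$ uniformly. By Maclaurin's inequality,
\[
 E_{k+1}(\hat\kappa)\geq E_n(\hat\kappa)^{(k+1)/n}\geq1-o(1).
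\]
Lemma~\ref{lem:newton} now applies along every sequence of points with
times tending to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:extinction} gives existence, uniqueness and
extinction, Proposition~\ref{prop:hausdorff} gives $\tau\to\infty$, and
Lemma~\ref{lem:curvature} is \eqref{eq:main-curv}. It remains to prove
\eqref{eq:main-rate}.

\medskip
\noindent\emph{Step 1. Smooth convergence.}
For $t$ near $T$, the function
\[
 (z,s)\longmapsto\ell(t)^{-1}h\bigl(z,t+\ell(t)^{k+1}s\bigr),
 \qquad -1\leq s\leq0,
\]
solves \eqref{eq:support}. By Proposition~\ref{prop:hausdorff} and
Lemma~\ref{lem:curvature}, its values and its principal radii converge
uniformly, as $t\to T$, to $(1-(k+1)s)^{1/(k+1)}\in[1,4^{1/3}]$. Since
$\ell/b\to1$, Lemma~\ref{lem:regularity} bounds every $C^N$ norm of
$u$ uniformly in time. For any $j\geq0$ and $\varepsilon\in(0,1)$, the
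Gagliardo--Nirenberg inequality on $\Sn$ provides $N$ and $C$ with
\begin{equation}\label{eq:interpolation}
 \|\phi\|_{C^j}\leq
 C\|\phi\|_{L^1}^{1-\varepsilon}\|\phi\|_{C^N}^{\varepsilon}.
\end{equation}
Taking $\phi=u-1$ shows that $u\to1$ in every $C^j$.

\medskip
\noindent\emph{Step 2. The rate.}
Let $v$ be the projection of $u$ onto the spherical harmonics of degree
at least two. Then $v\to0$ smoothly, and $u-1-v$ is the restriction of
a linear function. Put
\[
 V=\bar\nabla^2v+v\,\Id=\frac Bb-\Id,\qquad
 q=\tr V=(\bar\Delta+n)v,\qquad A=-\fint vq.
\]
On these harmonics, the eigenvalues of $-(\bar\Delta+n)$ are at least
$n+2$. Together with Bochner's formula, this gives
\begin{equation}\label{eq:gap}
 \fint v^2\leq A\leq\frac1{n+2}\fint q^2,\qquad
 \fint|V|^2=\fint q^2+(n-1)A\leq2\fint q^2.
\end{equation}
By \eqref{eq:support},
\[
 \partial_\tau u=u\fint\widetilde F-\widetilde F,\qquad
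 \widetilde F=E_k\bigl((\Id+V)^{-1}\bigr)=1-\frac knq+O(|V|^2).
\]
The function $q$ is orthogonal to the harmonics of degree at most one,
and it tends to zero uniformly. Using \eqref{eq:gap}, we obtain
\begin{align*}
 \frac12\frac{dA}{d\tau}=-\fint q\,\partial_\tau u
 &=A\fint\widetilde F+\fint q\widetilde F\\
 &\leq(1+o(1))A-\Bigl(\frac kn-o(1)\Bigr)\fint q^2
 \leq-(\mu_*-o(1))A,
\end{align*}
because $k(n+2)/n-1=\mu_*$. Hence $\|v\|_{L^2}=O(e^{-\lambda\tau})$ for
every $\lambda<\mu_*$. Since $\varepsilon$ in \eqref{eq:interpolation}
is arbitrary, the same is true of $\|V\|_{C^0}$.

By scale invariance, the density $Z$ in \eqref{eq:entropy} is a smooth
function of $V$, and it takes its minimum value $1$ at $V=0$. So
$\cE(M_t)-\cE_*\leq\cE(M_t)-1\leq C\|V\|_{C^0}^2$ for large $\tau$, and
\eqref{eq:L1} gives
\[
 \|u-1\|_{L^1}\leq C\|V\|_{C^0}=O(e^{-\lambda\tau})
 \qquad\text{for every }\lambda<\mu_*.
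\]
A last application of \eqref{eq:interpolation} proves
\eqref{eq:main-rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
R.~Alessandroni and C.~Sinestrari,
\emph{Evolution of hypersurfaces by powers of the scalar curvature},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 541--571.

\bibitem{Andrews94}
B.~Andrews,
\emph{Contraction of convex hypersurfaces in Euclidean space},
Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem{AndrewsHarnack}
B.~Andrews,
\emph{Harnack inequalities for evolving hypersurfaces},
Math. Z. \textbf{217} (1994), 179--197.

\bibitem{Andrews99}
B.~Andrews,
\emph{Gauss curvature flow: the fate of the rolling stones},
Invent. Math. \textbf{138} (1999), 151--161.

\bibitem{Andrews07}
B.~Andrews,
\emph{Pinching estimates and motion of hypersurfaces by curvature
functions},
J. Reine Angew. Math. \textbf{608} (2007), 17--33.

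\bibitem{AGN}
B.~Andrews, P.~Guan and L.~Ni,
\emph{Flow by powers of the Gauss curvature},
Adv. Math. \textbf{299} (2016), 174--201.

\bibitem{AM}
B.~Andrews and J.~McCoy,
\emph{Convex hypersurfaces with pinched principal curvatures and flow
of convex hypersurfaces by high powers of curvature},
Trans. Amer. Math. Soc. \textbf{364} (2012), 3427--3447.

\bibitem{AMZ}
B.~Andrews, J.~McCoy and Y.~Zheng,
\emph{Contracting convex hypersurfaces by curvature},
Calc. Var. Partial Differential Equations \textbf{47} (2013), 611--665.

\bibitem{BCD}
S.~Brendle, K.~Choi and P.~Daskalopoulos,
\emph{Asymptotic behavior of flows by powers of the Gaussian
curvature},
Acta Math. \textbf{219} (2017), 1--16.

\bibitem{CRS}
E.~Cabezas-Rivas and C.~Sinestrari,
\emph{Volume-preserving flow by powers of the $m$th mean curvature},
Calc. Var. Partial Differential Equations \textbf{38} (2010), 441--469.

\bibitem{Chow}
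B.~Chow,
\emph{Deforming convex hypersurfaces by the $n$th root of the Gaussian
curvature},
J. Differential Geom. \textbf{22} (1985), 117--138.

\bibitem{GLM}
S.~Gao, H.~Li and H.~Ma,
\emph{Uniqueness of closed self-similar solutions to
$\sigma_k^\alpha$-curvature flow},
NoDEA Nonlinear Differential Equations Appl. \textbf{25} (2018),
Paper No.~45.

\bibitem{GHL}
P.~Guan, J.~Huang and J.~Liu,
\emph{Non-homogeneous fully nonlinear contracting flows of convex
hypersurfaces},
Adv. Nonlinear Stud. \textbf{24} (2024), doi:10.1515/ans-2022-0077.

\bibitem{GN}
P.~Guan and L.~Ni,
\emph{Entropy and a convergence theorem for Gauss curvature flow in
high dimension},
J. Eur. Math. Soc. \textbf{19} (2017), 3735--3761.

\bibitem{Hamilton}
R.~S. Hamilton,
\emph{Remarks on the entropy and Harnack estimates for the Gauss
curvature flow},
Comm. Anal. Geom. \textbf{2} (1994), 155--165.

\bibitem{Huisken}
G.~Huisken,
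\emph{Flow by mean curvature of convex surfaces into spheres},
J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{Krylov}
N.~V. Krylov,
\emph{Boundedly nonhomogeneous elliptic and parabolic equations},
Math. USSR-Izv. \textbf{20} (1983), 459--492.

\bibitem{LWW}
H.~Li, X.~Wang and J.~Wu,
\emph{Contracting axially symmetric hypersurfaces by powers of the
$\sigma_k$-curvature},
J. Geom. Anal. \textbf{31} (2021), 2656--2702.

\bibitem{Lieberman}
G.~M. Lieberman,
\emph{Second order parabolic differential equations},
World Scientific, River Edge, NJ, 1996.

\bibitem{LWZZ}
T.~Luo, Y.~Wei, R.~Zhang and R.~Zhou,
\emph{Entropy and round-point convergence for the
$\sigma_k$-curvature flow},
arXiv:2611.03249 (2026).

\bibitem{Reilly}
R.~C. Reilly,
\emph{Variational properties of functions of the mean curvatures for
hypersurfaces in space forms},
J. Differential Geom. \textbf{8} (1973), 465--477.

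\bibitem{Schulze}
F.~Schulze,
\emph{Convexity estimates for flows by powers of the mean curvature},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 261--277.

\bibitem{Tso}
K.~Tso,
\emph{Deforming a hypersurface by its Gauss--Kronecker curvature},
Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\end{thebibliography}

\end{document}
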